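\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mb}[1]{{\boldsymbol{#1}}}
\newcommand{\mc}{\mb{\gamma}}
\newcommand{\cc}{\mb{c}}
\newcommand{\lexp}[1]{\lfloor\frac{#1}{2}\rfloor}
\newcommand{\MS}{P_1+P_2+\cdots+P_r}
\newcommand{\ub}[1]{\Phi_{#1}(n_1,n_2,\ldots,n_r)}

\title{Tight lower bounds on the number of faces of the Minkowski sum of
  convex polytopes via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $d\ge3$ and $2\le r\le d-1$. Karavelas and Tzanaki proved that
  there are $r$ neighborly $d$-polytopes, with prescribed numbers of
  vertices, whose Minkowski sum has as many $k$-faces as the trivial
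  upper bound of Fukuda and Weibel allows, for every
  $0\le k\le\lexp{d+r-1}-r$.

  We give a short proof of this theorem, with explicit polytopes. Take
  any cyclic polytopes $C_1,C_2,\ldots,C_r$ on successive disjoint arcs
  of the moment curve in $\reals^d$. Then the alternating sum
  $(-C_1)+C_2+(-C_3)+\cdots$ attains the bound throughout the range
  above. Each face is exposed by a polynomial in one variable, which
  exists by a dimension count, and whose shape is dictated by Rolle's
  theorem. The proof needs no perturbation, no small parameter, no
  determinant expansion and no Cayley embedding.

  \bigskip\noindent
  \textit{Key words:} discrete geometry, Minkowski sum, cyclic
  polytopes, moment curve, lower bounds, Rolle's theorem
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Minkowski sum of the convex polytopes $P_1,P_2,\ldots,P_r$ in
$\reals^d$ is the polytope
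\[
  \MS=\{\mb{x}_1+\mb{x}_2+\cdots+\mb{x}_r\mid \mb{x}_i\in P_i\}.
\]
Its number $f_k$ of $k$-dimensional faces governs the cost of many
computations in geometry and algebra. How large can $f_k$ be, given the
sizes of the summands?

Gritzmann and Sturmfels \cite{gs} answered this question when size is
measured by the number of non-parallel edges. In terms of the vertex
numbers $n_i=f_0(P_i)$, Fukuda and Weibel \cite{fw} obtained the
\emph{trivial upper bound} $f_k(\MS)\le\ub{k+r}$, where
\begin{equation}\label{equ:phi}
  \ub{\ell}=\sum_{\substack{1\le s_i\le n_i\\ s_1+\cdots+s_r=\ell}}
  \ \prod_{i=1}^r\binom{n_i}{s_i}.
\end{equation}
They attained it for $k=0$ and $r\le d-1$ by perturbing polygons, and for
$2k+2r\le d$ by adding cyclic polytopes with disjoint vertex sets on one
moment curve. Sanyal \cite{s} showed that for $r\ge d$ it is out of reach
already for $k=0$.

Karavelas and Tzanaki \cite[Theorem~6]{kt} attained the bound, with
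neighborly $d$-polytopes, simultaneously for all
$0\le k\le\lexp{d+r-1}-r$, that is, whenever
\begin{equation}\label{equ:range}
  2k+r+1\le d.
\end{equation}
They place lower-dimensional cyclic polytopes in different subspaces, at
scales given by powers of a small parameter. They certify the faces of
the Cayley polytope by the asymptotics of a block determinant, and then
use a second small parameter to make the summands full-dimensional.
The threshold \eqref{equ:range} had appeared earlier in the work of
Matschke, Pfeifle and Pilaud \cite[Theorem~2.6]{mpp}, who realized the
$k$-skeleton of a product of $r$ simplices by a Minkowski sum in
$\reals^{2k+r+1}$. Their summands are essentially the unperturbed ones
just described (cf.\ \cite[Section~7]{kt15}), and have dimension at most
$2k+2$. Their proof solves a linear system for $r$ polynomials in the
limit where each summand shrinks to a point, and concludes by continuity.
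The maximum of $f_k$ for \emph{all} $k$ was found for two summands in
\cite{kt2}, for three in \cite{kkt}, and in general by Adiprasito and
Sanyal \cite{as}; see \cite{kt15} for a geometric proof when $r<d$. For
tightness, \cite{as} appeals to \cite{mpp}, while \cite{kt15} uses a
deformed version of the same construction.

In this paper we prove the theorem of Karavelas and Tzanaki by a small
change to the cyclic polytopes of Fukuda and Weibel: we put them on
successive arcs of the moment curve, and \emph{replace every other one by
its negative}. A face of the sum then comes from a polynomial that has
maxima at prescribed points of the first arc, minima at prescribed points
of the second, and so on. Without the signs, the polynomial would have to
turn around once between any two successive arcs. Saving these $r-1$
critical points lowers the required degree from $2k+2r$ to $2k+r+1$.
The resulting proof has the following features:
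\begin{enumerate}
\item The summands are full-dimensional and neighborly from the outset,
  since they are ordinary cyclic polytopes up to sign.
\item The points on each arc are arbitrary. For instance, the parameters
  may be $1,2,\ldots,N$, where $N=n_1+\cdots+n_r$; all vertices of the
  summands then have integer coordinates of absolute value at most $N^d$.
\item It is self-contained. The $k$-faces are counted exactly, so even
  the trivial upper bound is not used.
\end{enumerate}

Several ingredients are borrowed. Adding cyclic polytopes on a common
moment curve, and reading off the dimensions of faces from affine
independence, is the method of \cite[Theorem~4]{fw}. Exposing faces by
polynomials with double roots is classical \cite[Lecture~0]{z}, and in
\cite{mpp} it is combined with passing to derivatives. Counting zeros
with Rolle's theorem is a standard device in the theory of Chebyshev
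systems \cite{ks}. What we add is the alternation of signs and the
resulting Lemma~\ref{lem:poly}; we are not aware of an earlier use of
these for Minkowski sums.

Section~\ref{sec:prelim} recalls the basic facts on Minkowski sums and
the moment curve. Section~\ref{sec:lb} contains the construction and its
proof, and Section~\ref{sec:concl} comments on their scope.

\section{Preliminaries}
\label{sec:prelim}

For a polytope $P\subset\reals^d$ and a vector $\cc\in\reals^d$, let
$P^{\cc}$ be the set of points of $P$ at which
$\langle\cc,\cdot\rangle$ is minimal. The sets $P^{\cc}$ are the
non-empty \emph{faces} of $P$, and $f_k(P)$ counts those of dimension
$k$. A \emph{$d$-polytope} is a polytope of dimension $d$; it has at
least $d+1$ vertices. It is \emph{neighborly} if any $\lexp{d}$ or fewer
of its vertices form the vertex set of a face.

\paragraph{Faces of a Minkowski sum.}
The following fact is well known; see, e.g., \cite[Proposition~2.1]{f}.

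\begin{lemma}\label{lem:sum}
  Let $P=\MS$ and $\cc\in\reals^d$. Then
  $P^{\cc}=P_1^{\cc}+P_2^{\cc}+\cdots+P_r^{\cc}$, and the set $P^{\cc}$
  determines each of the sets $P_i^{\cc}$.
\end{lemma}

\begin{proof}
  A sum $\mb{x}_1+\cdots+\mb{x}_r$, with $\mb{x}_i\in P_i$, minimizes
  $\langle\cc,\cdot\rangle$ on $P$ if and only if every $\mb{x}_i$
  minimizes it on $P_i$. This gives the formula. It also shows that
  $P_i^{\cc}$ is the set of all $i$-th terms of such sums lying in
  $P^{\cc}$.
\end{proof}

\paragraph{The moment curve.}
Let $d\ge2$ and $\mc(t)=(t,t^2,\ldots,t^d)$. On this curve a linear
function becomes a polynomial,
\[
  \langle\cc,\mc(t)\rangle=p_{\cc}(t):=c_1t+c_2t^2+\cdots+c_dt^d,
\]
and every polynomial of degree at most $d$ without constant term arises
in this way. A non-zero polynomial of degree at most $d$ has at most $d$
roots, so no hyperplane contains $d+1$ points of the curve. Hence any
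$d+1$ or fewer points of the curve are affinely independent.

If $T\subset\reals$ is finite and $|T|\ge d+1$, the \emph{cyclic
polytope} $\conv\mc(T)$ is therefore a $d$-polytope. It is neighborly,
with vertex set $\mc(T)$: for non-empty $A\subseteq T$ with
$|A|\le\lexp{d}$, the polynomial $\prod_{a\in A}(t-a)^2$ has degree at
most $d$, and is minimal exactly on $A$.

\section{Lower bound construction}
\label{sec:lb}

Fix non-empty finite sets $T_1,T_2,\ldots,T_r\subset\reals$, with
$|T_i|=n_i$, such that
\begin{equation}\label{equ:order}
  \max T_i<\min T_{i+1},\qquad 1\le i<r.
\end{equation}
As in \cite{kt}, a subset $A$ of $T_1\cup\cdots\cup T_r$ is called
\emph{spanning} if all the sets $A_i=A\cap T_i$ are non-empty. By
\eqref{equ:phi}, there are $\ub{\ell}$ spanning subsets of size $\ell$.

We will put the $k$-faces of a Minkowski sum in bijection with the
spanning subsets of size $k+r$. Lemma~\ref{lem:poly}, which is the heart
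of the matter, provides a linear function for each subset, and
Lemma~\ref{lem:dim} identifies the face that this function exposes.

\begin{lemma}\label{lem:poly}
  Let $k\ge0$, and let $A$ be a spanning subset of size $k+r$. There is
  a polynomial $p$ of degree at most $2k+r+1$, without constant term,
  such that for every $i$ the minimum of $(-1)^ip$ on $T_i$ is attained
  exactly at the points of $A_i$.
\end{lemma}

\begin{proof}
  Write $A_i=\{a_{i,1}<\cdots<a_{i,s_i}\}$, and impose the conditions
  \[
    p'(a_{i,j})=0\quad(1\le j\le s_i),\qquad
    p(a_{i,j})=p(a_{i,j+1})\quad(1\le j<s_i),
  \]
  for $1\le i\le r$. These are $(k+r)+k=2k+r$ homogeneous linear
  equations in the $2k+r+1$ coefficients of $p$, so they have a solution
  $p\ne0$. As $p$ has no constant term, $p'\ne0$.

  By Rolle's theorem, $p'$ has a root $b_{i,j}$ strictly between
  $a_{i,j}$ and $a_{i,j+1}$. For each $i$ we thus have a group of
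  $2s_i-1$ roots of $p'$,
  \[
    a_{i,1}<b_{i,1}<a_{i,2}<\cdots<b_{i,s_i-1}<a_{i,s_i},
  \]
  and by \eqref{equ:order} each group lies to the left of the next.
  Altogether these are $2k+r$ distinct roots, whereas
  $\deg p'\le2k+r$. Hence they are all the roots of $p'$, and they are
  simple: $p'$ changes sign at these points and nowhere else.

  Each group has odd size, so the sign of $p'$ immediately to the left
  of $a_{i,1}$ alternates with $i$. Replacing $p$ by $-p$ if necessary,
  we may assume that, for every $i$, the polynomial $q_i=(-1)^ip$ is
  decreasing immediately to the left of $a_{i,1}$.

  Let $J_i$ be the open interval from $\max A_{i-1}$ to $\min A_{i+1}$,
  where $J_1$ starts at $-\infty$ and $J_r$ ends at $+\infty$. It
  contains $T_i$, and the only roots of $p'$ in it are those of the
  $i$-th group. On $J_i$, therefore, $q_i$ strictly decreases up to
  $a_{i,1}$, strictly increases from each $a_{i,j}$ to $b_{i,j}$,
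  strictly decreases from $b_{i,j}$ to $a_{i,j+1}$, and strictly
  increases after $a_{i,s_i}$. Since $q_i$ has the same value at all
  points of $A_i$, it is strictly larger at every other point of
  $J_i$.\footnote{For example, if $k=0$ and $A_i=\{a_i\}$, one can take
    $p'(t)=(-1)^r\prod_{i=1}^r(t-a_i)$. If $r=2$, $A_1=\{-1,1\}$ and
    $A_2=\{a\}$ with $a>1$, one can take
    $p'(t)=(t+1)(t+\frac{1}{5a})(t-1)(t-a)$.}
\end{proof}

We now define the polytopes, using the moment curve $\mc$ of $\reals^d$:
\begin{equation}\label{equ:Pi}
  P_i=(-1)^i\conv\mc(T_i),\quad 1\le i\le r,\qquad\qquad P=\MS.
\end{equation}
For $\cc\in\reals^d$, let $A(\cc)$ be the spanning subset whose $i$-th
part $A_i(\cc)$ consists of the minimizers of $(-1)^ip_{\cc}$ on $T_i$.

\begin{lemma}\label{lem:dim}
  The face $P^{\cc}$ and the set $A(\cc)$ determine each other.
  Moreover, for $0\le k\le d-r$, we have $\dim P^{\cc}=k$ if and only if
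  $|A(\cc)|=k+r$.
\end{lemma}

\begin{proof}
  Write $A=A(\cc)$. Since
  $\langle\cc,(-1)^i\mc(t)\rangle=(-1)^ip_{\cc}(t)$, we have
  \[
    P_i^{\cc}=(-1)^i\conv\mc(A_i),\qquad
    A_i=\{t\in T_i\mid(-1)^i\mc(t)\in P_i^{\cc}\}.
  \]
  The first assertion now follows from Lemma~\ref{lem:sum}. By the same
  lemma, the linear space parallel to $P^{\cc}$ is spanned by the
  $|A|-r$ vectors
  \[
    \mc(a)-\mc(\min A_i),\qquad
    a\in A_i\setminus\{\min A_i\},\quad 1\le i\le r.
  \]
  Any $k+1$ or fewer of them are linearly independent, because a linear
  dependence would be an affine dependence among at most $k+1+r\le d+1$
  points of the moment curve. So $\dim P^{\cc}=|A|-r$ if $|A|-r\le k$,
  and $\dim P^{\cc}\ge k+1$ otherwise.
\end{proof}

The two lemmas together give the theorem of Karavelas and Tzanaki. The
hypothesis $n_i\ge d+1$ below only says that a $d$-polytope with $n_i$
vertices exists.

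\begin{theorem}\label{thm:lb}
  Let $d\ge3$, $2\le r\le d-1$, and $n_1,n_2,\ldots,n_r\ge d+1$. For any
  sets $T_i$ of sizes $n_i$ that satisfy \eqref{equ:order}, the polytopes
  $P_1,P_2,\ldots,P_r$ in \eqref{equ:Pi} are neighborly $d$-polytopes in
  $\reals^d$ with $n_1,n_2,\ldots,n_r$ vertices, respectively, and
  \[
    f_k(\MS)=\ub{k+r},\qquad 0\le k\le\lfloor\tfrac{d+r-1}{2}\rfloor-r.
  \]
\end{theorem}

\begin{proof}
  Each $P_i$ is a cyclic polytope or the negative of one, so it is a
  neighborly $d$-polytope with $n_i$ vertices. For $k$ in the stated
  range we have $2k+r+1\le d$, and in particular $k\le d-r$. By
  Lemma~\ref{lem:dim}, the $k$-faces of $P$ are in bijection with the
  spanning subsets of size $k+r$ that have the form $A(\cc)$. Every
  spanning subset of size $k+r$ has this form, since the polynomial of
  Lemma~\ref{lem:poly} has degree at most $d$ and no constant term, and
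  so equals $p_{\cc}$ for some $\cc$. There are $\ub{k+r}$ such subsets.
\end{proof}

\section{Discussion}
\label{sec:concl}

The proof shows what each change of sign is worth. Give the cyclic
polytopes $\conv\mc(T_i)$ arbitrary signs, and let $e$ be the number of
indices $i$ at which the $i$-th and $(i+1)$-st signs agree. For each such
$i$, insert an auxiliary one-point set between $T_i$ and $T_{i+1}$.
Lemma~\ref{lem:poly}, applied to these $r+e$ sets, yields the required
polynomial, up to a global sign, in degree at most $2k+r+e+1$. The proof
of Lemma~\ref{lem:dim} does not depend on the signs. Thus the trivial
upper bound is attained whenever
\[
  2k+r+e+1\le d.
\]
Equal signs, $e=r-1$, give the range of Fukuda and Weibel, and
alternating signs, $e=0$, give that of Karavelas and Tzanaki.

The bijection $P^{\cc}\leftrightarrow A(\cc)$ preserves inclusion in both
directions, by the proofs of Lemmas~\ref{lem:sum} and~\ref{lem:dim}, and
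the assumption $n_i\ge d+1$ was needed only to make $P_i$
full-dimensional. For $d=2k+r+1$, the polytope $P$ is therefore a
projection of the product of $r$ simplices with $n_1,\ldots,n_r$ vertices
that has the same $k$-skeleton as the product. This recovers the
dimension bound of \cite[Theorem~2.6]{mpp} as well.

We make no claim that the polytopes \eqref{equ:Pi} maximize $f_k$ for $k$
beyond the range of Theorem~\ref{thm:lb}. The constructions used for that
purpose in \cite{kkt,kt15} also control every partial sum, whereas a
subfamily such as $P_1,P_3$ of our polytopes no longer alternates in
sign. It would be interesting to find an equally direct construction that
treats all subfamilies at once.

\end{document}
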